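\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rH}{\widetilde{H}}

\begin{document}
\title[Projective dimension and the characteristic]{Projective Dimension Depends on the Characteristic from $\aleph_5$ On}
\author{Claude}
\date{Autonomous unpublished manuscript}
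\subjclass[2020]{Primary 13D05, 16E50; Secondary 06E20, 13F55, 03E05}
\keywords{Projective dimension, commuting idempotents, Boolean rings, Leray numbers, free sets}

\begin{abstract}
We show that, in an algebra over a field, the projective dimension of a right ideal generated by a set $\E$ of commuting idempotents is the supremum of the Leray numbers of certain finite simplicial complexes, which are determined by the Boolean relations in $\E$. With $\aleph_m$ idempotents, the dimension can vary with the characteristic in exactly the ways allowed by families of complexes on $m+1$ points. We use this to settle R.~Wiegand's question whether $\E R$ has the same projective dimension as the ideal generated by $\E$ in the Boolean ring of idempotents. It does, in every ring $R$, if $|\E|\le\aleph_4$. Contrary to a theorem stated by Osofsky, it need not if $|\E|=\aleph_5$, even for $R$ commutative and von Neumann regular. In general neither dimension is bounded by a constant multiple of the other.
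\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns a question raised by Roger Wiegand at the end of the 1960s. Following the account in \cite[\S1]{Os01}, it may be put this way.

\begin{quotation}
Take a set $\E$ of idempotents in a commutative von Neumann regular ring $R$, and make the idempotents of $R$ into a Boolean ring $\B$. Must $\pd_R\E R$ and $\pd_\B\E\B$ agree?
\end{quotation}

We prove that they must if $|\E|\le\aleph_4$, and that they need not if $|\E|=\aleph_5$.

Pierce \cite{P67} computed the dimension for independent idempotents in a Boolean ring, and Osofsky \cite{Os70} obtained the same value in an arbitrary ring. The bound $m$ for the dimension of an ideal with $\aleph_m$ idempotent generators also goes back to her work \cite{Os68}. Pierce \cite{P76} proved the equality when one of the two dimensions is $1$. In \cite[Theorem~2]{Os01}, Osofsky stated that equality always holds. That statement is incorrect, and at the end of this paper we identify a proposition in its proof which fails. (The theorem on free abelian groups in \cite{Os01} is neither used nor contradicted here.) More recently, Aoki \cite{Aoki} and Schachner \cite{Sch} have studied the cohomology of punctured products of one-point compactifications, spaces first considered by Wiegand \cite{W1,W2}. Our examples come from other open subsets of these products.

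What decides the question is torsion in the homology of finite simplicial complexes. The projective dimension of a monomial ideal can depend on the characteristic in six variables, by Reisner's example \cite{Reisner}, but not in five \cite{BH}. We show that, as far as projective dimension goes, an ideal generated by $\aleph_m$ commuting idempotents behaves exactly like a direct sum of squarefree monomial ideals in $m+1$ variables.

In Section~\ref{Part2} we attach a family of finite complexes to any set of commuting idempotents in any ring, and compute the projective dimension from it (Theorem~\ref{main}). This gives an internal characterization of the dimension, a problem left aside in \cite{Os01}. In Section~\ref{Part3} we determine, in terms of finite complexes, every way in which the dimension can depend on the characteristic, for every number of generators (Theorem~\ref{classify}). We then answer Wiegand's question and its analogue for global dimension, and show that the ratio of the two projective dimensions is unbounded in both directions (Theorem~\ref{answer}). We do not decide whether one of them can be finite and the other infinite, but we reduce that question to an equivalent one about finite complexes. All results are theorems of ZFC.

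\section{A theorem on commuting idempotents}\label{Part2}

Let $\PP$ consist of $0$ and the primes, and put $\F_0=\Q$. For a finite simplicial complex $\Gamma$ and $p\in\PP$, set
\[
\ell_p(\Gamma)=\sup\{j+1:\rH_j(\Gamma;\F_p)\ne0\},\qquad
L_p(\Gamma)=\max_{\tau\in\Gamma}\ \ell_p(\lk\tau).
\]
Here $\sup\emptyset=-\infty$, and the empty face, whose link is $\Gamma$, is included. The link of a facet is $\{\emptyset\}$, which has $\ell_p=0$, so $L_p(\Gamma)\ge0$. The integer $L_p(\Gamma)$ is the \emph{Leray number} of $\Gamma$ over $\F_p$. By Hochster's formulas it is the regularity of the Stanley--Reisner ring of $\Gamma$, and also the projective dimension of the ideal generated by the monomials $\prod_{i\notin\tau}x_i$ for $\tau\in\Gamma$ (see \cite{KM,MS}). The universal coefficient theorem gives $L_0\le L_p$.

This section is devoted to the following result.

\begin{theorem}\label{main}
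Let $\E$ be a set of commuting idempotents in a ring $R$, and let $\B$ be the Boolean algebra they generate. There is a nonempty family $\mathfrak U$ of finite simplicial complexes, determined by the pair $(\B,\E)$ alone, such that the function
\[
d(p)=\sup_{\Gamma\in\mathfrak U}L_p(\Gamma)\qquad(p\in\PP)
\]
has these properties.
\begin{enumerate}
\item $d(0)\le\pd_R\E R\le\sup_p d(p)$. The upper bound is attained when $R$ is the ring $\cS$ of locally constant integer valued functions on the Stone space of $\B$.
\item If $R$ is an algebra over a field of characteristic $p$, then $\pd_R\E R=d(p)$.
\item If $|\E|\le\aleph_m$ with $m<\omega$, then $d(p)$ is the maximum of $L_p(\Gamma)$ over those $\Gamma\in\mathfrak U$ which are complexes on $\{0,\dots,m\}$.
\end{enumerate}
\end{theorem}

We call $d$ the \emph{dimension function} of $\E$. By (b), $\pd_\B\E\B=d(2)$. This value does not change if $\B$ is replaced by a larger Boolean ring, such as the ring of all idempotents in Wiegand's question. For commutative algebras over a field, the fact that only the characteristic matters can also be deduced from faithfully flat descent \cite{RG}.

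\subsection{Conventions and notation.}

Rings have $1\ne0$, modules are right modules, and $\pd 0=0$. Every simplicial complex contains the empty face. A complex \emph{on} a set need not have every point of that set as a vertex. We write $\langle A\rangle$ for the complex of all finite subsets of $A$, and $C(D;G)$ for the oriented, nonaugmented chain complex of $D$ with coefficients in $G$.

For a tuple $\A=(A_0,\dots,A_r)$ of finite sets, put $D(\A)=\bigcup_i\langle A_i\rangle$. The \emph{nerve} $\Gamma(\A)$ consists of $\emptyset$ and all nonempty $s\subseteq\{0,\dots,r\}$ with $\bigcap_{i\in s}A_i\ne\emptyset$. By the nerve theorem, $D(\A)$ and $\Gamma(\A)$ have the same reduced homology and cohomology. We also need the following fact.
\begin{equation}\label{nerve}
\parbox{0.82\textwidth}{If $A_i\subseteq A_i'$ for all $i$ and $\Gamma(\A)=\Gamma(\A')$, then $D(\A)\subseteq D(\A')$ induces isomorphisms in reduced homology.}
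\end{equation}
To see this, split off $\langle A_r\rangle$, and use induction on $r$, the Mayer--Vietoris sequence and the five lemma.

For a finite set $\sigma\subseteq\E$, let $e_\sigma$ be the product of its elements. For $N\subseteq\E$, let $P(N)$ be the subcomplex of $C(\langle N\rangle;R)$ given by
\[
P_j(N)=\bigoplus_{\sigma\subseteq N,\ |\sigma|=j+1}[\sigma]\,e_\sigma R .
\]
If $N$ is finite, then $P(N)$ is the direct sum of the complexes
\[
C(\langle\{e\in N:b\le e\}\rangle;\,bR),
\]
where $b$ runs over the atoms of the Boolean algebra generated by $N$. Hence it is a projective resolution of $NR$. Passing to the direct limit, $P=P(\E)$ is a projective resolution of $\E R$.

For $0\ne b\in\B$ put
\[
\chi(b)=\{0\}\cup\{p\text{ prime}: p\cdot bRb\ne bRb\}.
\]

\begin{lemma}\label{coeff}
If $\rH_n(\Gamma;\F_p)=0$ for all $p\in\chi(b)$, then $\rH^n(\Gamma;Mb)=0$ for every $R$-module $M$.
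\end{lemma}

\begin{proof}
Since $0\in\chi(b)$, the group $\rH_n(\Gamma;\Z)$ is finite. Let $p$ be a prime dividing its order or the order of the torsion subgroup of $\rH_{n-1}(\Gamma;\Z)$. Then $\rH_n(\Gamma;\F_p)\ne0$, so $p$ is invertible in $bRb$ and acts invertibly on $Mb$. Both terms in the universal coefficient formula for $\rH^n(\Gamma;Mb)$ therefore vanish.
\end{proof}

\subsection{Unavoidable complexes.}

An \emph{enlargement} is a map $F$ from finite subsets of $\E$ to finite subsets of $\E$ which preserves inclusions and satisfies $F(\emptyset)=\emptyset$ and $A\subseteq F(A)$. For $0\ne b\in\B$ put
\[
F_b(A)=\{e\in F(A):be\ne0\}.
\]
A tuple $\A=(A_0,\dots,A_r)$ of finite subsets of $\E$ is \emph{$F$-stable at $b$} if $b\le e$ for every $e\in\bigcup_iA_i$, and $(F_b(A_0),\dots,F_b(A_r))$ has the same nerve as $\A$. The first condition gives $A_i\subseteq F_b(A_i)$. Thus a stable tuple remains stable when $F$ is replaced by a pointwise smaller enlargement.

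A complex $\Gamma$ on $\{0,\dots,r\}$ is \emph{unavoidable} if, for every enlargement $F$, it is the nerve of a tuple $(A_0,\dots,A_r)$ which is $F$-stable at some $b\ne0$. We take $\mathfrak U$ to be the family of unavoidable complexes, for all $r$. Its definition involves only $\B$ and $\E$, and it contains $\{\emptyset\}$.

\begin{lemma}\label{links}
Every link in an unavoidable complex is unavoidable.
\end{lemma}

\begin{proof}
Let $\A$ be $F$-stable at $b$ with nerve $\Gamma$, and let $\emptyset\ne\tau\in\Gamma$. Put $A_i'=\emptyset$ for $i\in\tau$, and $A_i'=\bigcap_{t\in\tau\cup\{i\}}A_t$ for $i\notin\tau$. The nerve of $\A'$ is $\lk\tau$. For $i\notin\tau$ we have $F_b(A_i')\subseteq\bigcap_{t\in\tau\cup\{i\}}F_b(A_t)$, so $\A'$ is $F$-stable at $b$.
\end{proof}

\begin{lemma}\label{necessary}
Suppose that $\pd_R\E R\le n$. There is an enlargement $F$ such that, whenever $\A$ is $F$-stable at $b$, we have $\rH_n(\Gamma(\A);\F_p)=0$ for all $p\in\chi(b)$.
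\end{lemma}

\begin{proof}
The module $P_n/\partial P_{n+1}$ is projective, so $\partial P_{n+1}$ is a projective direct summand of $P_n$. Hence there is an $R$-linear map $h:P_n\to P_{n+1}$ with $\partial h\partial=\partial$ on $P_{n+1}$. Write
\[
h([\sigma]e_\sigma)=\sum_\rho[\rho]\,a_{\rho\sigma},\qquad a_{\rho\sigma}\in e_\rho R .
\]
Let $F(A)$ be the union of $A$ and all $\rho$ such that $a_{\rho\sigma}\ne0$ for some $\sigma\subseteq A$.

Let $\A$ be $F$-stable at $b$, and put $W=\bigcup_iA_i$ and $A_i'=F_b(A_i)$. Every chain of $\langle W\rangle$ with coefficients in $bRb$ lies in $P$. Applying $h$ and then multiplying all coefficients on the left by $b$ gives an additive map
\[
g:C_n(\langle W\rangle;bRb)\longrightarrow C_{n+1}(\langle\E\rangle;bRb)
\]
with $\partial g\partial=\partial$. Since $ba_{\rho\sigma}=0$ unless $be_\rho\ne0$, the map $g$ carries chains of $\langle A_i\rangle$ to chains of $\langle A_i'\rangle$. These properties persist with coefficients in $G=bRb/(p\cdot bRb)$, for any $p\in\PP$.

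A reduced $n$-cycle $z$ of $D(\A)$ with coefficients in $G$ is a boundary in $\langle W\rangle$. So $z=\partial gz$, and $z$ is a boundary in $D(\A')$. By \eqref{nerve}, it follows that $\rH_n(\Gamma(\A);G)=0$.

If $p\in\chi(b)$ is prime, then $G$ is a nonzero $\F_p$-vector space, and we are done. If $p=0$, then $G\ne0$ and $\rH_n(\Gamma(\A);\Z)\otimes G=0$, so $\rH_n(\Gamma(\A);\Z)$ has rank $0$.
\end{proof}

\subsection{Passing to countable sets.}

To prove a converse we use a closing-off argument of the kind introduced by Kaplansky \cite{Kap}, repeated while keeping track of one more subset each time the cardinality drops. The number of these subsets will bound the size of the complexes.

Fix $n\ge0$, a module $M$, and enlargements $F^0,F^1,\dots$. Call a complex $Q$ of projective modules \emph{null} if $H^{n+1}(\Hom_R(Q,M))=0$. The next lemma is the version for complexes of a standard lemma of Auslander and Eklof \cite{Aus,Ek}.

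\begin{lemma}\label{eklof}
Let $Q$ be the union of a continuous well-ordered chain of subcomplexes $Q^\alpha$ with $Q^0=0$. If every $Q^{\alpha+1}/Q^\alpha$ is a null complex of projectives, then $Q$ is null.
\end{lemma}

\begin{proof}
Given a cocycle $f:Q_{n+1}\to M$, we construct compatible maps $g_\alpha:Q^\alpha_n\to M$ with $g_\alpha\partial=f$ on $Q^\alpha_{n+1}$. Take unions at limits. At a successor, extend $g_\alpha$ to a map $g$ on $Q_n^{\alpha+1}$, which is possible because the quotient is projective. Then $f-g\partial$ is a cocycle on $Q^{\alpha+1}/Q^\alpha$, so it equals $g'\partial$ for some $g'$ vanishing on $Q_n^\alpha$. Put $g_{\alpha+1}=g+g'$.
\end{proof}

Call $N\subseteq\E$ \emph{closed} if $F^r(A)\subseteq N$ for all $r$ and all finite $A\subseteq N$. Intersections of closed sets are closed, and the closure of a set $Z$ has at most $|Z|+\aleph_0$ elements. For closed subsets $N_1,\dots,N_r$ of a closed set $N$, with $r\ge0$, put
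\[
Q(N;N_1,\dots,N_r)=P(N)\Big/\sum_{i=1}^rP(N_i).
\]
This complex has one component $e_\sigma R$ for each nonempty finite $\sigma\subseteq N$ contained in no $N_i$.

\begin{lemma}\label{reduce}
If $Q(N;N_1,\dots,N_r)$ is null whenever $N$ is countable, then $P$ is null. If $|\E|\le\aleph_m$, the hypothesis is needed only for $r\le m$.
\end{lemma}

\begin{proof}
We show by induction on $|N|$ that every $Q(N;N_1,\dots,N_r)$ is null. For the second assertion we consider only those with $r\le m$ and $|N|\le\aleph_{m-r}$.

Let $N$ be uncountable, and enumerate it in order type $|N|$. The closures $N^\alpha$ of the initial segments form a continuous chain of closed sets of smaller cardinality, beginning with $\emptyset$ and having union $N$. The images of the $P(N^\alpha)$ filter $Q(N;N_1,\dots,N_r)$ with factors
\[
Q(N^{\alpha+1};\,N_1\cap N^{\alpha+1},\dots,N_r\cap N^{\alpha+1},\,N^\alpha).
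\]
These are null by induction, so Lemma~\ref{eklof} applies. Finally, take $N=\E$ and $r=0$.
\end{proof}

\subsection{The countable case.}

Consider the following condition on $F^r$.
\begin{equation}\tag{$*_r$}
\parbox{0.82\textwidth}{If $\A=(A_0,\dots,A_r)$ is $F^r$-stable at $b$, then $\rH_n(\Gamma(\A);\F_p)=0$ for all $p\in\chi(b)$.}
\end{equation}

\begin{lemma}\label{countable}
If $(*_r)$ holds and $N$ is countable, then $Q=Q(N;N_1,\dots,N_r)$ is null.
\end{lemma}

\begin{proof}
Write $F=F^r$, and put $N_s=N\cap\bigcap_{i\in s}N_i$ for $s\subseteq\{1,\dots,r\}$. Say that a finite set $W\subseteq N$ is \emph{full at $b$} if $b\le e$ for all $e\in W$, and $W$ meets every $N_s$ which $F_b(W)$ meets.

Suppose that $W\subseteq N$ is finite and $0\ne b\le e$ for all $e\in W$. We claim that $b$ is a finite orthogonal sum of nonzero elements $c$, for each of which some finite $W'$ with $W\subseteq W'\subseteq N$ is full at $c$. To see this, split $b$ into pieces $c$ such that $ce\in\{0,c\}$ for every $e\in F(W)$. If $W$ is not full at such a $c$, repeat the process with $c$ and $F_c(W)$. This set lies in $N$, its elements lie above $c$, and it meets more of the $2^r$ sets $N_s$ than $W$ does. So the process stops, which proves the claim.

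We may assume that $N\ne\emptyset$. List it as $e_1,e_2,\dots$, with repetitions allowed. We construct successively finer finite partitions $\Pi_t$ of $1$ in $\B$, and for each $c\in\Pi_t$ a finite set $W_{t,c}\subseteq N$ which is full at $c$. Start with $\Pi_0=\{1\}$ and $W_{0,1}=\emptyset$. Given $b\in\Pi_{t-1}$, apply the claim to
\[
(be_t,\ W_{t-1,b}\cup\{e_t\})\quad\text{and}\quad(b(1-e_t),\ W_{t-1,b}),
\]
omitting a pair whose idempotent is zero. The resulting pieces make up $\Pi_t$. If $c\in\Pi_t$ lies below $b\in\Pi_{t-1}$, then $W_{t-1,b}\subseteq W_{t,c}$. Moreover, each of $e_1,\dots,e_t$ either belongs to $W_{t,c}$ or annihilates $c$.

Let $Q^t$ be the image in $Q$ of $\bigoplus_{c\in\Pi_t}C(\langle W_{t,c}\rangle;cR)$. Its $\sigma$-component is the sum of the $cR$ with $\sigma\subseteq W_{t,c}$, and this is all of $e_\sigma R$ once $\sigma\subseteq\{e_1,\dots,e_t\}$. Hence the $Q^t$ increase from $0$ and have union $Q$. Comparing components gives
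\[
Q^t/Q^{t-1}\cong\bigoplus_{c\in\Pi_t}C\bigl(\langle W_{t,c}\rangle,D(\A_c);\,cR\bigr),
\]
where, with $b$ the member of $\Pi_{t-1}$ above $c$,
\[
\A_c=(A_0,\dots,A_r)=(W_{t-1,b},\ W_{t,c}\cap N_1,\ \dots,\ W_{t,c}\cap N_r).
\]

We check that $\A_c$ is $F$-stable at $c$. All its elements lie above $c$. Since the $N_i$ are closed,
\[
F_c(A_0)\subseteq F_b(W_{t-1,b}),\qquad F_c(A_i)\subseteq F_c(W_{t,c})\cap N_i\quad(i\ge1).
\]
Let $s\subseteq\{1,\dots,r\}$. If $s\ne\emptyset$ and the $F_c(A_i)$ with $i\in s$ have a common element, then $F_c(W_{t,c})$ meets $N_s$. By fullness so does $W_{t,c}$, and hence $s\in\Gamma(\A_c)$. If the $F_c(A_i)$ with $i\in s\cup\{0\}$ have a common element, then $F_b(W_{t-1,b})$ meets $N_s$. By fullness so does $W_{t-1,b}$, and hence $s\cup\{0\}\in\Gamma(\A_c)$. This proves stability.

Now $\Hom_R(cR,M)=Mc$, and
\[
H^{n+1}\bigl(\langle W_{t,c}\rangle,D(\A_c);Mc\bigr)\cong\rH^n(\Gamma(\A_c);Mc)=0
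\]
by $(*_r)$ and Lemma~\ref{coeff}. So every $Q^t/Q^{t-1}$ is null, and Lemma~\ref{eklof} finishes the proof.
\end{proof}

The complex $P$ is null precisely when $\Ext_R^{n+1}(\E R,M)=0$, and $M$ was arbitrary. Lemmas~\ref{necessary}, \ref{reduce} and \ref{countable} therefore give a criterion valid in every ring.

\begin{corollary}\label{criterion}
We have $\pd_R\E R\le n$ if and only if for each $r$ there is an enlargement $F^r$ satisfying $(*_r)$. If $|\E|\le\aleph_m$, it is enough to have this for $r\le m$.\qed
\end{corollary}

\subsection{Completing the proof of Theorem~\ref{main}.}

\begin{proof}
Let $\chi_-$ be the intersection, and $\chi_+$ the union, of the sets $\chi(b)$ for $0\ne b\in\B$. We show that
\begin{equation}\label{sandwich}
\sup_{p\in\chi_-}d(p)\ \le\ \pd_R\E R\ \le\ \sup_{p\in\chi_+}d(p).
\end{equation}
For any integer $n\ge\pd_R\E R$, Lemma~\ref{necessary} gives $\rH_n(\Gamma;\F_p)=0$ for all $\Gamma\in\mathfrak U$ and $p\in\chi_-$. Together with Lemma~\ref{links}, this proves the first inequality.

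For the second, note that there are only finitely many complexes on $\{0,\dots,r\}$. For each one which is not unavoidable, choose an enlargement witnessing this. Let $F^r$ be the pointwise union of these enlargements and the identity map. Then the nerve of every $F^r$-stable tuple $(A_0,\dots,A_r)$ is unavoidable. If the right side of \eqref{sandwich} is a finite number $n$, then $(*_r)$ holds for every $r$, and Corollary~\ref{criterion} applies. When $|\E|\le\aleph_m$, this argument uses only the members of $\mathfrak U$ with $r\le m$.

We always have $0\in\chi_-$, and $\chi_-=\PP$ when $R=\cS$. This gives (a). For an algebra over a field of characteristic $p$ we have $\chi_-=\chi_+=\{0,p\}$, and $L_0\le L_p$ gives (b). For (c), apply (b) and the last sentence of the preceding paragraph to the ring of locally constant $\F_p$-valued functions on the Stone space of $\B$.
\end{proof}

\section{Ideals built from simplicial complexes}\label{Part3}

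\subsection{The spaces and their idempotents.}

Fix $m<\omega$ and a complex $\Delta$ on $\{0,\dots,m\}$. Let $X_i=\omega_i\cup\{\infty\}$ be the one-point compactification of the discrete set $\omega_i$, and put
\[
X=X_0\times\dots\times X_m,\qquad Y=\omega_0\times\dots\times\omega_m\subseteq X.
\]
For $x\in X$ let $\tau(x)=\{i:x_i=\infty\}$. For a field $k$, let $k^{(X)}$ denote the ring of locally constant functions $X\to k$. It is commutative and von Neumann regular. Its idempotents correspond to the $\aleph_m$ clopen subsets of $X$, whatever $k$ is.

For $y\in Y$ and $\tau\subseteq\{0,\dots,m\}$, let $e(y,\tau)$ be the characteristic function of the clopen set $\{x:x_i=y_i\text{ for all }i\notin\tau\}$. This function determines $\tau$ and the $y_i$ with $i\notin\tau$. Put
\[
\E_\Delta=\{e(y,\tau):y\in Y,\ \tau\in\Delta\}.
\]
For fixed $\tau$, the distinct $e(y,\tau)$ are orthogonal. They therefore generate a projective ideal $I_\tau$ of $k^{(X)}$, which consists of the functions supported in $\{x:\tau(x)\subseteq\tau\}$.

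\subsection{The possible dimension functions.}

The lower bound in the next proposition uses the free set argument of Kuratowski \cite{Kur}. When $\Delta$ is the boundary of a simplex, the proposition concerns the punctured products of \cite{Aoki}.

\begin{proposition}\label{realize}
The dimension function of $\E_\Delta$ is $p\mapsto L_p(\Delta)$.
\end{proposition}

\begin{proof}
We first show that $\Delta$ is unavoidable. Let $F$ be an enlargement. For $y\in Y$ put
\[
A_i(y)=\{e(y,\tau):i\in\tau\in\Delta\}\qquad(0\le i\le m).
\]
The nerve of this tuple is $\Delta$, and $A_i(y)$ does not depend on $y_i$. Let $G_i(y)\subseteq\omega_i$ be the finite set of all $z_i$ for which some $e(z,\tau)$ with $i\notin\tau$ lies in $F(A_i(y))$. It too does not depend on $y_i$.

Choose $y_m,y_{m-1},\dots,y_0$ in that order, as follows. Once the $y_j$ with $j>i$ are fixed, the union of the sets $G_i(y)$ over all values of $y_0,\dots,y_{i-1}$ has cardinality less than $\aleph_i$. Take $y_i$ outside this union. We obtain a point $y$ with $y_i\notin G_i(y)$ for every $i$.

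Let $b=e(y,\emptyset)$, the characteristic function of $\{y\}$. The members of $\E_\Delta$ which do not annihilate $b$ are the $e(y,\tau)$, and they lie above $b$. If $e(y,\tau)\in F(A_i(y))$, then $i\in\tau$, by the choice of $y$. Hence $F_b(A_i(y))=A_i(y)$, and the tuple is $F$-stable at $b$. Thus $d(p)\ge L_p(\Delta)$.

For the reverse inequality take $R=\F_p^{(X)}$ and $n=L_p(\Delta)$. Form the complex
\[
T_j=\bigoplus_{\tau_0\subsetneq\dots\subsetneq\tau_j\in\Delta}I_{\tau_0},
\]
whose differential is the alternating sum of the maps deleting one $\tau_i$. The deletion of $\tau_0$ uses the inclusion $I_{\tau_0}\subseteq I_{\tau_1}$. Localized at $x\in X$, this is the chain complex of the order complex of the poset $\{\tau\in\Delta:\tau(x)\subseteq\tau\}$. That poset has a least element if $\tau(x)\in\Delta$, and is empty otherwise. So $T$ is a projective resolution of $\sum_{\tau\in\Delta}I_\tau=\E_\Delta R$.

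Filter $T$ by the subcomplexes on which $|\tau_0|\ge s$. Each factor is a direct sum of complexes indexed by faces $\tau$. The summand for $\tau$ is the augmented chain complex of the barycentric subdivision of $\lk\tau$, shifted up by one and tensored with $I_\tau$. For every module $M$,
\[
\rH^n(\lk\tau;\Hom_R(I_\tau,M))=0,
\]
because the coefficients form an $\F_p$-vector space. Lemma~\ref{eklof} gives $\Ext^{n+1}_R(\E_\Delta R,M)=0$. By Theorem~\ref{main}(b), $d(p)\le n$.
\end{proof}

\begin{theorem}\label{classify}
Let $\delta:\PP\to\{0,1,\dots,\infty\}$ and $m<\omega$.
\begin{enumerate}
\item $\delta$ is the dimension function of a set of at most $\aleph_m$ commuting idempotents if and only if $\delta(p)=\max_{\Delta\in\mathfrak F}L_p(\Delta)$ for all $p$, for some nonempty family $\mathfrak F$ of complexes on $\{0,\dots,m\}$.
\item $\delta$ is the dimension function of some set of commuting idempotents if and only if $\delta(p)=\sup_{\Delta\in\mathfrak F}L_p(\Delta)$ for all $p$, for some nonempty family $\mathfrak F$ of finite complexes. In that case $\aleph_\omega$ idempotents suffice.
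\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{main}. For sufficiency we may take $\mathfrak F$ finite in (a) and countable in (b). Let $X'$ be the disjoint union of the spaces $X$ attached to the members of $\mathfrak F$, compactified by one point if $\mathfrak F$ is infinite. Let $\E$ be the union of the sets $\E_\Delta$, extended by zero. Each $k^{(X)}$ is a direct factor of $k^{(X')}$, and the ideal generated by $\E$ is the direct sum of the ideals generated by the $\E_\Delta$. Now apply Proposition~\ref{realize}.
\end{proof}

\subsection{Leray numbers in different characteristics.}

We first determine when the characteristic cannot matter.

\begin{proposition}\label{constant}
Suppose that the dimension function $d$ of $\E$ is not constant. Then $d(0)\ge2$. If also $|\E|\le\aleph_m$, then $3\le\max_pd(p)\le m-2$; in particular $m\ge5$.
\end{proposition}

\begin{proof}
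Over any field, a complex has Leray number $0$ if and only if it is a simplex. By Fr\"oberg's theorem \cite{Fro}, it has Leray number at most $1$ if and only if it is the clique complex of a chordal graph. Neither condition involves the field, so $d(0)\le1$ forces $d$ to be constant.

Let $|\E|\le\aleph_m$, and suppose that $n=d(p)>d(0)$. By Theorem~\ref{main}(c) there is a complex $\Lambda$ on $\{0,\dots,m\}$ with $\ell_p(\Lambda)=n>\ell_0(\Lambda)$. The group $\rH_{n-1}(\Lambda;\Z)$ is finite, and it has no $p$-torsion because $\rH_n(\Lambda;\F_p)=0$. Since $\rH_{n-1}(\Lambda;\F_p)\ne0$, there is torsion in $\rH_{n-2}(\Lambda;\Z)$, and hence in $\rH^{n-1}(\Lambda;\Z)$. Combinatorial Alexander duality \cite{BT} gives
\[
\rH^{n-1}(\Lambda;\Z)\cong\rH_{m-n-1}(\Lambda^\vee;\Z),
\]
where $\Lambda^\vee$ consists of the complements of the nonfaces of $\Lambda$. Reduced homology is torsionfree in degrees at most $0$. Therefore $n-2\ge1$ and $m-n-1\ge1$.
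\end{proof}

For each prime $p$, fix a triangulation $K_p$ of a circle with a disc attached by the standard map of degree $p$. For $K_2$ take the six-vertex projective plane, with facets
\[
012,\ 023,\ 034,\ 045,\ 015,\ 124,\ 235,\ 134,\ 245,\ 135 .
\]
We have $\ell_p(K_p)=3$, while $K_p$ is acyclic over $\F_q$ for $q\in\PP\setminus\{p\}$. Every vertex link is a graph containing a cycle, and $\ell_q(\lk\tau)\le3-|\tau|$ for all $\tau$ and $q$. So
\begin{equation}\label{moore}
L_p(K_p)=3,\qquad L_q(K_p)=2\quad(q\ne p).
\end{equation}
By the K\"unneth formula, $\ell_q$ is additive under joins. Links in a join are joins of links, so $L_q$ is additive as well.

\begin{corollary}\label{range}
Every integer valued function $\delta$ on $\PP$ such that $\delta(0)\le\delta(p)\le\frac32\delta(0)$ for all $p$ is a dimension function.
\end{corollary}

\begin{proof}
For each prime $p$, put $t=\delta(p)-\delta(0)$, and join $t$ copies of $K_p$ with $\delta(0)-2t$ copies of the $0$-sphere. This complex has $L_p=\delta(p)$, and $L_q=\delta(0)$ for $q\ne p$. Apply Theorem~\ref{classify}(b).
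\end{proof}

To get past the ratio $3/2$ we use composition of complexes, whose homotopy type was determined by Ayzenberg \cite{Ayz}. Iterating a composition to amplify a small gap is a familiar device in the study of Boolean functions; compare \cite{NW}.

Let $K$ be a complex on $\{1,\dots,v\}$, and let $\Gamma_1,\dots,\Gamma_v$ be complexes on disjoint nonempty finite sets $V_1,\dots,V_v$. The faces of $K[\Gamma_1,\dots,\Gamma_v]$ are the sets $B_1\cup\dots\cup B_v$, with $B_i\subseteq V_i$, such that $\{i:B_i\notin\Gamma_i\}\in K$. When all the $\Gamma_i$ are copies of $\Gamma$, we write $K[\Gamma]$.

\begin{lemma}\label{compose}
If $\Gamma$ is a complex on $V$ with $V\notin\Gamma$, then for every $q\in\PP$,
\[
L_q(K[\Gamma])=\max_{\tau\in K}\bigl(\ell_q(\lk_K\tau)+(v-|\tau|)\,L_q(\Gamma)\bigr).
\]
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{ell}
\ell_q(K[\Gamma_1,\dots,\Gamma_v])=\ell_q(K)+\sum_i\ell_q(\Gamma_i).
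\end{equation}
The composition can be formed by substituting for one point $i$ at a time, so consider one such step. If $i$ is not a vertex of $K$, the result is $K*\Gamma_i$. Otherwise let $K'$ be the deletion and $K''$ the link of $i$. The result is then $(K'*\Gamma_i)\cup(K''*\langle V_i\rangle)$, and its second part is a cone. So its reduced homology is the homology of the pair $(K'*\Gamma_i,\,K''*\Gamma_i)$, formed with augmented chains. The same is true of
\[
K*\Gamma_i=(K'*\Gamma_i)\cup(K''*\langle\{i\}\rangle*\Gamma_i).
\]
Thus each step adds $\ell_q(\Gamma_i)$ to $\ell_q$, which proves \eqref{ell}.

Now let $B=\bigcup_iB_i$ be a face of $K[\Gamma]$, and put $\tau=\{i:B_i\notin\Gamma\}$. The link of $B$ is a cone unless $B_i=V$ for every $i\in\tau$. In that case it is the composition of $\lk_K\tau$ with the complexes $\lk_\Gamma B_i$ for $i\notin\tau$, taken on the nonempty sets $V\setminus B_i$. Apply \eqref{ell}, and maximize over $\tau\in K$ and over the faces $B_i\in\Gamma$ for $i\notin\tau$.
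\end{proof}

\begin{proposition}\label{gap}
Let $p$ be a prime and let $v$ be the number of vertices of $K_p$. For each $j\ge1$ there is a complex on $v^j$ points with $L_q=a_j$ for all $q\ne p$ and $L_p=b_j$, where
\[
a_j=\frac{2\bigl((v-1)^j-1\bigr)}{v-2},\qquad b_j=\frac{3(v^j-1)}{v-1}.
\]
Moreover $b_j\ge a_j^{\gamma}$, where $\gamma=\log v/\log(v-1)>1$.
\end{proposition}

\begin{proof}
Start with $\Delta_0=\{\emptyset\}$ on one point, and put $\Delta_{j+1}=K_p[\Delta_j]$. No $\Delta_j$ has its whole ground set as a face, so Lemma~\ref{compose} applies. Over $\F_p$ the maximum in that lemma is attained at $\tau=\emptyset$. Over $\F_q$ with $q\ne p$, that term is $-\infty$ and the maximum is attained at a vertex. Hence
\[
L_p(\Delta_{j+1})=vL_p(\Delta_j)+3,\qquad L_q(\Delta_{j+1})=(v-1)L_q(\Delta_j)+2,
\]
and the formulas follow. By \eqref{moore} and Propositions~\ref{realize} and \ref{constant}, we have $v\ge6$. Therefore $a_j^\gamma\le2v^j/(v-2)\le3v^{j-1}\le b_j$.
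\end{proof}

\subsection{The resolution of Wiegand's question.}

One more computation is needed for global dimension.

\begin{proposition}\label{global}
Take $m=5$ and $\Delta=K_2$. For a field $k$, let $I$ be the ideal of $k^{(X)}$ generated by $\E_\Delta$, and let $R_k=k+I$. Then $R_k$ is a commutative von Neumann regular ring, its Boolean ring of idempotents is $R_{\F_2}$, and $I=\E_\Delta R_k$ is a maximal ideal. If $k$ has characteristic $p$, then
\[
\pd_{R_k}I=L_p(K_2),\qquad\gldim R_k=1+L_p(K_2).
\]
\end{proposition}

\begin{proof}
The ring $R_k$ consists of the locally constant functions on the one-point compactification of $\{x:\tau(x)\in\Delta\}$, and $I$ consists of those vanishing at the added point. This gives the first assertions. The value of $\pd I$ comes from Theorem~\ref{main}(b) and Proposition~\ref{realize}. As it is positive, $\pd(R_k/I)=1+L_p(K_2)\ge3$.

Put $J_s=\sum_{\tau\in\Delta,\,|\tau|\le s}I_\tau$, so that $J_{-1}=0$ and $J_3=I$. Let $e=e(y,\tau)$ with $\tau\in\Delta$ and $|\tau|=s$. The support of $e$ contains exactly one point $x$ with $\tau(x)=\tau$, and all its other points $x'$ have $|\tau(x')|<s$. So the image of $eR_k$ in $J_s/J_{s-1}$ is the simple module $k_x$ at $x$. Thus $R_k$, and therefore every $R_k$-module, has a finite filtration whose factors are direct sums of copies of $R_k/I$ and of such modules $k_x$.

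The ring $eR_k$ is a direct factor of $R_k$, and is isomorphic to $\bigotimes_{i\in\tau}k^{(X_i)}$. Over $k^{(X_i)}$, the simple module at $\infty$ has a projective resolution of length $1$, since its annihilator is generated by orthogonal idempotents. Tensoring these resolutions over $k$ gives $\pd k_x\le|\tau|\le3$. Hence $\gldim R_k=\pd(R_k/I)$.
\end{proof}

\begin{theorem}[The resolution of Wiegand's question]\label{answer}
Let $\E$ be a set of commuting idempotents in a ring $R$. Let $\B$ be the Boolean ring they generate or, if $R$ is commutative, the Boolean ring of all its idempotents.
\begin{enumerate}
\item $\pd_R\E R=\pd_\B\E\B$ if $|\E|\le\aleph_4$. Equality also holds if either side is at most $1$, or if $|\E|\le\aleph_m$ and either side is at least $m-1$.
\item If $R$ is a $\Q$-algebra, then $\pd_R\E R\le\pd_\B\E\B$.
\item A commutative von Neumann regular ring with at most $\aleph_4$ idempotents has the same global dimension as its Boolean ring of idempotents.
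\item Over every field of characteristic other than $2$ there is a commutative von Neumann regular algebra $R$ with $\aleph_5$ idempotents, having a maximal ideal $\E R$ such that
\[
\pd_R\E R=2,\quad\pd_\B\E\B=3,\quad\gldim R=3,\quad\gldim\B=4.
\]
\item Over every such field, and for each $j\ge1$, there is a commutative von Neumann regular algebra $R$ with
\[
\pd_R\E R=\frac{5^j-1}{2},\qquad\pd_\B\E\B=\frac{3(6^j-1)}{5}
\]
for a suitable $\E$. In the other direction, for each odd prime $p$ there are $\gamma>1$ and commutative von Neumann regular $\F_p$-algebras $R$, with sets $\E$, for which $\pd_\B\E\B$ is finite and arbitrarily large and $\pd_R\E R\ge(\pd_\B\E\B)^\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, both dimensions lie between $d(0)$ and $\sup_pd(p)$. Under each hypothesis of (a), Proposition~\ref{constant} shows that $d$ is constant. Part (b) is the inequality $d(0)\le d(2)$.

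For (c), global dimension is the supremum of $\pd(R/J)$ over all ideals $J$ \cite{Aus}. Each $J$ has the form $\E R$, with $\E$ an ideal of $\B$. If $\E$ is principal, then $R/J$ and $\B/\E$ are both projective. Otherwise their dimensions are $1+\pd_R\E R$ and $1+\pd_\B\E\B$, which agree by (a).

Part (d) is Proposition~\ref{global} together with \eqref{moore}. For (e), apply Proposition~\ref{realize} and Theorem~\ref{main}(b) to the complexes of Proposition~\ref{gap}, first for the prime $2$ with $v=6$, and then for an odd prime.
\end{proof}

The example in (d) also shows where the argument of \cite{Os01} breaks down. Proposition~3.5 of that paper asserts that a pure submodule $K$ of a projective $\cS$-module is projective whenever $K\otimes_\cS R$ is. Form our resolution $P$ of $\E\cS$ over $\cS$, and take $K=\partial P_2\subseteq P_1$. This submodule is pure, because $\E\cS$ is flat. The module $K\otimes_\cS R$ is a second syzygy of $\E R$, so it is projective. But $K$ is not projective, since $\pd_\cS\E\cS=3$ by Theorem~\ref{main}(a).

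To sum up, the Boolean structure of a set of idempotents determines a family of finite complexes, and the coefficients then enter through the homology of those complexes. Each step from $\aleph_m$ to $\aleph_{m+1}$ allows one more vertex, and $\aleph_5$ is the first cardinal which leaves room for the projective plane. One question remains. By Theorem~\ref{classify}, there is a dimension function with $d(q)<\infty=d(p)$ if and only if $L_p$ is unbounded on some family of finite complexes on which $L_q$ is bounded. Proposition~\ref{gap} rules out a linear bound for $L_p$ in terms of $L_q$ when $p$ is a prime different from $q$. We do not know whether there is any bound at all.

\end{document}
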